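# Lefschetz pencils preserving tame toroidal reduction, with applications to monodromy

Claude

*Autonomous unpublished manuscript*

To use Lefschetz pencils for induction on the dimension over a discretely valued field, one needs a type of reduction which passes from a variety to all smooth members of a pencil. Jannsen and Saito [JS, Theorem 2] showed that ordinary quadratic reduction has this property. For a finite residue field their theorem requires a henselian base and an extension of the ground field. For single hypersurface sections there are now more general results [GK].

Pencils on strictly semistable schemes were studied by Esnault and Kerz. They proved that the cohomology of the members is tamely ramified if the residue characteristic $p$ exceeds $n+1$, where $n$ is the dimension [EK, Theorem 1.3]. Small primes cause a real difficulty. At a point $x_1\cdots x_r=\pi$ a general pencil looks like $x_1+\dots+x_r$, and its critical points are wildly ramified if $p$ divides $r$.

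In this note we construct different pencils. Say that a variety has *tame toroidal reduction* if it has a projective log smooth model with multiplicities prime to $p$. For $p\neq2$ this includes both strictly semistable and ordinary quadratic reduction. Our main result, Theorem 2, is the following.

*If $p\neq2$, every variety with tame toroidal reduction has a Lefschetz pencil all of whose smooth members have tame toroidal reduction.*

The dimension and the discrete valuation ring are arbitrary, and no field extension is made, either for the pencil or for its members. For $p=2$ we show that the statement is false and prove a weaker one. Unlike [JS] in the case of an infinite residue field, we need hypersurfaces of large degree. We do not revisit the application to class field theory.

Throughout, $A$ is a discrete valuation ring with fraction field $K$, prime element $\pi$ and residue field $F$ of characteristic $p\ge0$. Put $\Lambda=\mathbb Z_{(p)}$. For $p=0$ this is $\mathbb Q$, and "prime to $p$" means non-zero. The variety $V/K$ is smooth, projective and geometrically connected of dimension $n\geq1$. The *axis* of a pencil $\{V_t\}$ is its base locus in $V$. A *smooth member* is a smooth $V_t$ with $t\in\mathbb P^1(K')$, where $K'$ is the fraction field of any discrete valuation ring $A'$ dominating $A$. Its reduction is taken over $A'$.

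## 0. Good pencils over an arbitrary residue field

We begin by removing the restriction on finite residue fields. The method is the sieve of Poonen [Po], including his use of $p$-th powers. It was applied to pencils on smooth varieties by Nguyen [Ng], and to linear Taylor conditions by Bertucci [Be].

Let $Y$ be a projective $F$-scheme with a very ample sheaf $\mathcal O(1)$, and let $\mathcal E$ be a vector bundle on $Y$. The *jets* at a geometric point $y$ are the elements of $J_y=\mathcal E_y/\mathfrak m_y^3\mathcal E_y$, formed after extending the ground field. They form vector bundles over the pieces of a partition of $Y$, so we may speak of constructible families $B_y\subset J_y$. If the $B_y$ are stable under multiplication by units, they also make sense for the twists $\mathcal E(d)$.

**Theorem 0** *Let $Y$ be partitioned into finitely many locally closed subsets $Z$. Let $B_y\subset J_y$ be a constructible family defined over $F$, stable under units, and of codimension $>\dim Z$ for $y\in Z$. If $F$ is finite, assume that at each closed point $y$ some $k(y)$-rational jet lies outside $B_y$. Then for all large $d$ there is a section of $\mathcal E(d)$ with no jet in any $B_y$.*

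**Proof** For large $d_0$, a basis $s_1,\dots,s_N$ of $H^0(Y,\mathcal E(d_0))$ generates every $J_y$. Let $B\subset Y\times\mathbb A^N$ be the set of $(y,c)$ such that the jet of $\sum c_is_i$ lies in $B_y$. Then $\dim B<N$, which settles the case of infinite $F$.

Let $F=\mathbb F_q$. We look for a section $\sum h_i^{q^2}s_i$ with forms $h_i$ of large degree $l$. By varying $d_0$ modulo $q^2$ we reach all large $d$. Refine the partition so that each piece lies in a standard affine chart, where the $h_i$ are polynomials. The jet of $h_i^{q^2}$ is constant. So we need $(y,h(y))\notin B'$ for all $y$, where $B'$ is the inverse image of $B$ under $c_i\mapsto c_i^{q^2}$.

For a closed point $y$, let $\epsilon_y<1$ be the proportion of $c\in k(y)^N$ with $(y,c)\in B'$. Since $\#B'(\mathbb F_{q^j})=O(q^{j(N-1)})$, the sum of the $\epsilon_y$ converges, and $\rho=\prod(1-\epsilon_y)>0$. Fix $j_0$ with $\sum_{\deg y>j_0}\epsilon_y<\rho/2$.

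Choose the $h_i$ at random. The image of the polynomials of degree $\le l$ in the ring of a closed subscheme of affine space grows strictly with $l$ until it is the whole ring (cf. [Po, Lemma 2.5]). Hence, for large $l$, the condition holds at all points of degree $\le j_0$ with probability at least $\rho$. It fails at a point of degree in $(j_0,l]$ with probability less than $\rho/2$.

For the remaining points, work over one piece $Z$. Call an irreducible subset of $Z\times\mathbb A^N$ *large* if it does not lie over a closed point of degree $\le l$. The function $c_i-h_i$ vanishes on a given large subset with probability at most $q^{-l-1}$. Let $B_0$ be the closure of $B'$ over $Z$, and let $B_i=B_{i-1}\cap\{c_i=h_i\}$. By Bézout's theorem, $B_i$ has $O(l^i)$ components. So with probability $1-O(l^Nq^{-l})$, no $c_i-h_i$ vanishes on a large component of $B_{i-1}$. In that case the large components of $B_i$ have dimension $<N-i$, and $B_N$ has none. The total probability of success is therefore positive. $\square$

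On a smooth variety of dimension $m$, consider the following conditions on a pair of functions $f,g$ at a point $y$.

* **(a)** The differentials of those of $f,g$ which vanish at $y$ are linearly independent at $y$.
* **(b)** If $m\ge1$, no equation $\mu f-\lambda g=0$ with $(\lambda:\mu)\in\mathbb P^1$ has worse than an ordinary quadratic singularity at $y$.

The jets violating (a) have codimension $>m$. The same holds for (b): for fixed $(\lambda:\mu)$, its failure imposes $m+2$ conditions on the value, the differential and the quadratic part. Both conditions hold if $f(y)g(y)\ne0$ and either $m=0$ or $d(f/g)\neq0$ at $y$.

**Corollary 0** *Let $V$ have a flat projective model $X$ whose special fibre is smooth apart from finitely many ordinary quadratic points. For all large $d$ there is a Lefschetz pencil of degree $d$ over $K$ whose axis has good reduction and whose smooth members have ordinary quadratic reduction.*

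**Proof** Apply Theorem 0 to $\mathcal O^2$ on the special fibre $X_s$, imposing (a) and (b) on the smooth locus. At a singular point with tangent cone $q=0$, require that $fg\ne0$ and that the kernel of $d(f/g)$ be a hyperplane on which $q$ is non-singular.

Such a hyperplane exists over any finite or algebraically closed field. If the polar form of $q$ is non-degenerate, take $v^\perp$ with $q(v)\neq0$. Otherwise take a complement of its radical.

Now all members on $X_s$ have only ordinary quadratic singularities (cf. [JS, Lemma 3]). For large $d$ the pair $(f,g)$ lifts to $X$, and its lifts are Zariski dense in $H^0(V,\mathcal O(d))^2$. By [SGA 7, XVII, 2.5], one of them spans a Lefschetz pencil on $V$. $\square$

## 1. Good models for varieties with tame toroidal reduction

**Definition 1** Let $X$ be flat and of finite type over $A$, and let $\mathcal M$ be the log structure of functions invertible on the generic fibre. We call $X$ *tame toroidal* if $\mathcal M$ has fine saturated charts Zariski locally, $X$ is log smooth over $A$, and the components of $X_s$ have multiplicities prime to $p$. The variety $V$ has *tame toroidal reduction* if it has a projective model of this kind.

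Strictly semistable schemes are tame toroidal. We recall the facts that we need from [KKMS, II], [K1] and [K2].

**(1.1)** The special fibre is a finite union of smooth connected strata. Along each of them $\mathcal M/\mathcal O^\times$ is a monoid $P_\sigma=\sigma^\vee\cap M_\sigma$, for a cone $\sigma$ and a lattice $M_\sigma$. The cones form a complex. Let $\delta\in P_\sigma$ be the class of $\pi$. We regard elements of $M_\sigma$ as affine functions on the polytope $\sigma\cap\{\delta=1\}$. The condition on multiplicities says that they take values in $\Lambda$ at the vertices.

For a monoid $Q$ containing $\delta$ put
$$T_Q=\operatorname{Spec}A[Q]/(\chi^\delta-\pi).$$
Since $\delta\notin pM_\sigma$, the scheme $X$ is étale locally smooth over $T_{P_\sigma}$, with the stratum as the fibre over the origin. Call a system of equations *transversal* at a common zero if their restrictions to its stratum have independent differentials there. Their zero scheme is then smooth over $T_{P_\sigma}$, hence tame toroidal, at that point.

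**(1.2)** Integral piecewise linear functions on the complex correspond to Cartier divisors supported on $X_s$. A projective subdivision gives a normalized blow-up of a monomial ideal. This is tame toroidal if the new vertices are $\Lambda$-integral, and we then call the subdivision *tame*.

If $A'$ dominates $A$ with ramification index $e$, the normalization of $X\otimes A'$ is the saturated log base change. It is tame toroidal, and its strata are étale over the base changes of the old strata. The cones stay the same, and $M_\sigma$ becomes $M_\sigma+\mathbb Z\delta/e$.

**(1.3)** Let $x\in X_s$ be a closed point with $k(x)/F$ separable and with monoid $P$. Write $\delta=e\delta_0$ with $\delta_0$ primitive. By *coordinates at $x$* we mean an isomorphism
$$\widehat{\mathcal O}_{X,x}\cong B[[P]][[z_1,\dots,z_m]]/(\chi^{\delta_0}-\varpi),$$
where $\chi$ is a chart and $B$ is a finite tamely ramified extension of $\widehat A$ with prime element $\varpi$. To obtain them, write $\pi=u_0u_1^e\chi^\delta$, with $u_0$ in the unramified extension of $\widehat A$ belonging to $k(x)$ and $u_1(x)=1$. Then absorb $u_1$ into the chart.

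Apply this recipe at a point of $T_{P'}\times\mathbb A^l$. There $u_1^e$ is a constant times an invertible monomial. We obtain coordinates in which the affine coordinates lie in $B[[z]]$, and every old monomial is a new monomial times a unit of $B[[z]]$. We call these coordinates *induced*. They are available after subdivisions and after extensions of the base.

The next definition describes the monomials which will occur at the critical points of our pencils.

**Definition 2** Let $\tau$ be a cone with polytope $\Pi$, and let $\delta,w_1,\dots,w_k$ be a basis of $M_\tau\otimes\Lambda$. The *level* of a non-constant affine function is the largest $j$ such that $w_j$ occurs in it. A finite set $S\subset P_\tau$ of non-constant functions is a *tower of height $k$* if it contains, for each $j$, two *main elements* $\xi_j,\eta_j\in2M_\tau$ of level $j$ such that the following hold.

* **(T1)** The polytope $\Pi$ is defined by the inequalities $\xi_j,\eta_j\geq0$. The coefficients of $w_j$ in $\xi_j$ and $\eta_j$ are $n_j$ and $-n_j'$, where $n_j$, $n'_j$ and $n_j+n_j'$ are positive units of $\Lambda$.
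* **(T2)** Let $t_j$ be the value of $\xi_j$ at the unique point where $\xi_i=\eta_i$ for all $i$. Then $0=:t_0<t_1<\dots<t_k$, and $\max(\xi_j,\eta_j)>t_{j-1}$ on $\Pi$.
* **(T3)** Let $\mu$ be the minimum of the main elements. Every other $\alpha\in S$ of level $j$ satisfies $t_1\alpha>t_j\mu$ in the interior of $\Pi$.

The $t_j$ lie in $\Lambda$. Since $\mu\le\min(\xi_1,\eta_1)\le t_1$, the inequality $\alpha>t_j$ implies (T3). A tower remains a tower after extension of the base.

Given an integral piecewise linear function $a$, call a cone $\tau$ a *plateau* if $a$ is an integral multiple of $\delta$ on it. Call it a *slope* if $a$ and $\delta$ are part of a basis of $M_\tau\otimes\Lambda$. These notions are also stable under extension of the base.

**Theorem 1** *Let $p\neq2$, and let $X$ be a projective tame toroidal model of $V$. After replacing $X$ by a tame projective subdivision, there are a tame projective subdivision $X'\to X$, an integral piecewise linear function $a\ge0$ for $X'$, and finitely generated submonoids $Q_\tau\subset P_\tau$ for the cones $\tau$ of $X'$, with the following properties.*

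1. *Every cone of $X'$ is a plateau or a slope.*
2. *On a plateau, the non-constant irreducible elements of $Q_\tau$ form a tower.*
3. *The map $X'\to X$ factors through the blow-up $X^\flat\to X$ of a monomial ideal. Over a chart $T_{P_\sigma}$, the scheme $X^\flat$ has the charts $T_{\widetilde Q_\tau}$ for $\tau\subset\sigma$, where $\widetilde Q_\tau\subset M_\sigma$ is the inverse image of $Q_\tau$.*

The model $X^\flat$ is usually not normal. Its purpose is to keep unwanted monomials out of the equations of the pencil.

**Proof** 1) Star subdivisions along the existing rays make all cones simplicial. Suppose that $p>0$ and that the primitive generators of some cone are dependent modulo $p$. A minimal dependent subset gives a relation $\sum c_iv_i=pw$, with positive integers $c_i$ prime to $p$ and a lattice vector $w$. Replacing $c_1$ by $c_1+p$ if necessary, we get $p\nmid\delta(w)$. The star subdivision along $w$ is tame. It replaces each cone containing $w$ by cones whose index has smaller $p$-adic valuation. After finitely many steps, the generators of each cone are a $\Lambda$-basis of its lattice. We take this model as $X$.

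For a cone $\sigma$ with generators $v_1,\dots,v_k$, choose
$$b_\sigma\in\{v_1+\dots+v_k,\ 2v_1+v_2+\dots+v_k\}$$
such that $\delta(b_\sigma)\in\Lambda^\times$. Form the barycentric subdivision with these centres. It is tame and projective. Since $p\ne2$, the $b_\sigma$ in each of its cones are again a $\Lambda$-basis.

Put $r=n+1$. For $1\le j\le r$, let $\beta_j$ be linear on the barycentric cones, with $\beta_j(b_\sigma)=\delta(b_\sigma)$ if $\dim\sigma=j$ and $\beta_j(b_\sigma)=0$ otherwise. Put $s_j=\beta_1+\dots+\beta_j$, so that $s_0=0$ and $s_r=\delta$.

Choose $N>0$ prime to $p$ such that all $N\beta_j/2$ are integral. Then choose an integer $R>4$ with $R>2N\delta(b_\sigma)$ for all $\sigma$, and with $R\equiv1\pmod p$ if $p>0$. Define
$$a=N\max_j R^{r-j}s_j,\qquad \xi_j=N\beta_j,\qquad \eta_j=a-NR^{r-j}s_j .$$
Let $X'$ be given by cutting the barycentric cones into the domains of linearity of $a$.

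2) Let $\tau$ be a cone of $X'$. Let $J$ be the set of $j$ with $\beta_j|_\tau\neq0$, let $h=\max J$, and let $I$ be the set of $j$ with $\eta_j|_\tau=0$. Then $\emptyset\ne I\subset J$, because $s_j=s_{j-1}$ for $j\notin J$.

The $s_j$ with $j\in J$ are a $\Lambda$-basis of the linear functions on the smallest barycentric cone containing $\tau$. Hence $a$ and the $s_j$ with $j\in J\setminus I$ are a basis of $M_\tau\otimes\Lambda$. Since $s_h=\delta$, the cone is a slope if $h\notin I$. If $h\in I$, it is a plateau with $a=NR^{r-h}\delta$. For a ray we have $I=J$, so $\delta$ is a basis. Thus $X'$ is tame, and property 1 holds.

3) Call $m\in P_\tau$ *steep* if its non-zero values at the vertices are all at least $5NR^{2r}$. Let $Q_\tau$ be generated by the steep elements and by the restrictions of the monomials of $X$ and of all $\xi_j,\eta_j$. It contains a fixed multiple of $P_\tau$, so it is finitely generated.

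Let $\tau$ be a plateau whose polytope $\Pi$ has positive dimension, and put $c_j=R^{j-h}$. On $\Pi$ we have $0\le s_j\le c_j$ for all $j$, and $s_j=c_j$ for $j\in I$. In the coordinates $s_j$ with $j\in J\setminus I$, the polytope is given by
$$s_{j-1}\le s_j\le c_j .$$
It is a combinatorial cube, a face of a polytope of Pitman and Stanley [SP].

Take the $\xi_j,\eta_j$ with $j\in J\setminus I$ as main elements, in increasing order of $j$. We keep these indices for the numbers $t_j$. Condition (T1) holds with coefficients $N$ and $-NR^{r-j}$, by the choice of $R$ and because $p\neq2$. Moreover
$$\xi_j\le Nc_j,\qquad \xi_j+\eta_j\ge N(c_j-s_{j-1})\ge Nc_j/2 .$$
Hence $\max(\xi_j,\eta_j)\ge Nc_j/4$ and $Nc_j/4\le t_j\le Nc_j\le N/R$. This gives (T2). The remaining non-constant generators satisfy (T3):

* For $j\in I$ we have $\xi_j\ge Nc_j/2$, and $\xi_j$ involves only a coordinate of index less than $j$.
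* For $j\notin J$ we have $s_j\le c_j/R$, so $\eta_j\ge N/2>N/R$.
* Let $b_\sigma$ be the centre with $\dim\sigma=h$ in the barycentric cone of step 2. A monomial of $X$ which is non-zero on $\tau$ is positive at $b_\sigma$. Since $\beta_h\ge1/2$ on $\Pi$, it is at least $1/(2\delta(b_\sigma))>N/R$ there.
* The zero set of a non-zero steep element $m$ lies in a facet $\{\alpha=0\}$, with $\alpha$ a main element. Since $\alpha\le NR^r$, we get $m\ge5R^r\alpha\ge5R^r\mu$. All ratios of the $t_j$ are at most $4R^r$.

The only non-zero generators vanishing on the facet of a main element are that element and larger steep ones. So the main elements are irreducible, and property 2 follows.

4) The $Q_\tau$ are compatible with restriction to faces. They also have the following property.

**(E)** *Let $\rho'$ be a face of $\rho$, and let $m'\in Q_{\rho'}$. Every extension $m\in M_\rho$ of $m'$ with sufficiently large values at the vertices outside $\rho'$ lies in $Q_\rho$.*

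Indeed, $m'$ is a steep element plus the restriction of a sum $m_1$ of generators of the other kinds. For large values outside $\rho'$, the difference $m-m_1$ is steep.

Let $\psi\geq 0$ be the order function of a monomial ideal whose normalized blow-up is $X'$. For an integer $\nu>0$ and a cone $\sigma$ of $X$, put
$$\mathcal I_\sigma=\{m\in M_\sigma:\ (m-\nu\psi)|_\rho\in Q_\rho\text{ for all cones }\rho\subset\sigma\text{ of }X'\}.$$
This is an ideal of $P_\sigma$. It maps onto $\mathcal I_{\sigma'}$ for each face $\sigma'$: lift an element, add a large multiple of an element of $P_\sigma$ vanishing exactly on $\sigma'$, and use (E). So the $\mathcal I_\sigma$ define a monomial ideal on $X$. Let $X^\flat$ be its blow-up.

For $\tau\subset\sigma$ of full dimension, let $m_\tau\in M_\sigma$ agree with $\psi$ on $\tau$. Then $m_\tau>\psi$ outside $\tau$. For large $\nu$, property (E) shows that $\mathcal I_\sigma-\nu m_\tau$ contains $0$ and a set of generators of $Q_\tau$. It is contained in $Q_\tau$ by definition. Hence the chart of $X^\flat$ belonging to $\nu m_\tau$ is $T_{Q_\tau}$.

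These charts cover, since $\mathcal I_\sigma$ is integral over the ideal generated by the $\nu m_\tau$. By (E), their localizations along the faces $\rho$ are the $T_{\widetilde Q_\rho}$. This proves property 3. $\square$

**Remark 1** By property 3, the models $X'$ and $X^\flat$ have the same strata and the same invertible monomials. In particular, the Cartier divisor $D$ defined by $a$ exists on $X^\flat$. The conormal bundle of the stratum of $\tau$ in $X^\flat_s$ is a direct sum of line bundles. They are indexed by the irreducible elements of $Q_\tau$ other than $\delta$.

## 2. Lefschetz pencils for varieties with tame toroidal reduction

We come to the main result.

**Theorem 2** *Let $A$ be any discrete valuation ring of residue characteristic $p\neq2$, and let $V$ have a tame toroidal model $X$ embedded as a closed subscheme of a projective space over $A$. For all large $d$ there is a Lefschetz pencil $\{V_t\}$ of hypersurface sections of degree $d$, defined over $K$, such that:*

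1. *The axis has tame toroidal reduction over $A$.*
2. *For every discrete valuation ring $A'$ dominating $A$ and every $t\in\mathbb P^1(K')$ with $V_t$ smooth, $V_t$ has tame toroidal reduction over $A'$.*

*These pencils are Zariski dense among all pencils of degree $d$.*

The first models of the members that we construct will have singularities of the following kind. They are removed in section 3.

**Definition 3** Let $W$ be given by an equation $h=0$ in a tame toroidal scheme. A closed point $x\in W_s$ with separable residue field is a *tower point of height $k$* if there are coordinates at $x$ and a tower $S$ of height $k$ with
$$h=H\big(z,(\chi^\alpha)_{\alpha\in S}\big),\qquad H\in B[[z,(X_\alpha)_{\alpha\in S}]],$$
subject to two conditions. The series $H(z,0)$ modulo $\varpi$ starts with a non-degenerate quadratic form, possibly in zero variables. The coefficient of $X_\alpha$ is a unit for each main element $\alpha$.

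The proof of Theorem 2 has three steps.

**(2.1)** *Choice of the pencil.* Take $X'$, $X^\flat$, $a$ and $D$ from Theorem 1, and let $s_D$ be the canonical section of $\mathcal O(D)$. All blow-ups were centred in the special fibre. So $X^\flat$ has a very ample sheaf $\mathcal H$ whose restriction to $V$ is some $\mathcal O(k)$. Write $d=j+kl$ with $0\le j<k$, and put $L=\mathcal O(j)\otimes\mathcal H^l$. We use the pencil
$$s_Df-tg=0,\qquad f\in H^0(X^\flat,L(-D)),\quad g\in H^0(X^\flat,L).$$

Near the stratum of a plateau, $D$ is the divisor of a power of $\pi$. This trivializes $\mathcal O(D)$, so that $f/g$ is a rational function there. We impose (a) on all strata. On the strata of plateaus we also impose (b) and the following condition.

* **(c)** Let $y$ be a critical point of $f/g$ on the stratum, with $f(y)g(y)\neq0$. Then the differential of $f/g$ on $X^\flat_s$ at $y$ has non-zero components in all the conormal lines of Remark 1.

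A stratum of dimension zero counts as a critical point. The jets violating (c) on a stratum $Z$ have codimension $>\dim Z$. All conditions are satisfied by a rational jet with $g=1$. If $\dim Z>0$, take for $f-1$ a parameter on $Z$. Otherwise take the sum of generators of the conormal lines.

Theorem 0 therefore gives a suitable pair on $X^\flat_s$ for all large $d$. It lifts to $X^\flat$, and its lifts are Zariski dense in $H^0(V,\mathcal O(d))^2$. We take any lift which spans a Lefschetz pencil on $V$. By (a) and (1.1), the subschemes $f=0$, $g=0$ and $f=g=0$ of $X'$ are tame toroidal. This deals with the axis and with $t=0,\infty$.

**(2.2)** *The members over slopes.* Fix $A'$ and $t\in K'^\times$ with $V_t$ smooth. Pass to the normalized base change of $X'$, and let $\delta$ and the valuation $v$ now refer to $A'$. Cut the cones along the hyperplane $a=v(t)\delta$. The resulting scheme $X^t$ is the normalized blow-up of the fractional ideal $(s_D,t)$.

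Plateaus are not cut. A new vertex lies on an edge which is a slope. There $a$ is a $\Lambda$-coordinate, and it takes the integral value $v(t)$ at the vertex. So $X^t$ is tame toroidal.

Let $W\subset X^t$ be defined by $(s_Df-tg)/\epsilon=0$, where $\epsilon$ is a local generator of $(s_D,t)$. Its generic fibre is $V_t$. Let $Z$ be the stratum of a slope. There are two kinds of strata of $X^t$ over it.

Those belonging to $a<v(t)$ or $a>v(t)$ are isomorphic to $Z$. On them the equation is a unit times $f$ or $g$, so it is transversal by (a).

The one belonging to $a=v(t)$ is a $\mathbb G_m$-torsor over $Z$. With a local fibre coordinate $y$, the equation becomes
$$u\,y^{\,l}f-g=0,$$
where $u$ is a unit on $Z$ and $l$ is the divisibility of $a-v(t)\delta$ in the lattice. By the definition of a slope, $l$ is prime to $p$. Where $f\neq0$, the derivative with respect to $y$ is non-zero. Where $f=g=0$, the differential is non-zero by (a). Thus $W$ is transversal at all points over $Z$.

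**(2.3)** *The members over plateaus.* Near the stratum of a plateau, the last blow-up is an isomorphism. There $W$ is given by $\mu f-\lambda g=0$, with $\lambda,\mu\in A'$ and at least one of them a unit. By (a), it can fail to be transversal only if both are units, and only over critical points of $f/g$ with $fg\ne0$. By (b), these critical points are non-degenerate. So they are finite in number, with residue fields separable over $F$.

Let $x\in W$ be such a point, with image $y\in X^\flat$ and cone $\tau$. Choose coordinates at its image in $X$, and induced coordinates at $x$. Let $S$ be the tower of Theorem 1.

By (1.3), each monomial of $\widetilde Q_\tau$ is a unit of $B[[z]]$ times a product of powers of $\varpi$ and of the $\chi^\alpha$ with $\alpha\in S$. Property 3 of Theorem 1 now shows that every element of $\widehat{\mathcal O}_{X^\flat,y}$ is a power series over $B$ in $z$ and these $\chi^\alpha$.

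By (c), the function $f/g$ is congruent modulo $\mathfrak m_y^2+(\pi)$ to a constant plus $\sum u_m\chi^m$. Here the $u_m$ are units, and $m$ runs through lifts of the irreducible elements of $Q_\tau$ other than $\delta$. So the equation $h=f/g-\lambda/\mu$ has an expansion with unit coefficients at the main elements. Its restriction to the stratum has a non-degenerate quadratic point by (b). Hence $x$ is a tower point.

Theorem 3 below turns $W$ into a projective tame toroidal model of $V_t$. This proves Theorem 2. $\square$

## 3. Desingularization of tower points

The construction extends the blow-ups of ordinary quadratic points in [JS, Theorem 5]. It follows the polytopes $\{\mu\ge t\}$ as they shrink. The same device locates the critical points of toric potentials in [GW].

**Theorem 3** *Let $p\ne2$. Let $W$ be a hypersurface with smooth generic fibre in a tame toroidal scheme $X$, transversal except at finitely many tower points. Then there are a composite $X_1\to X$ of normalized blow-ups centred over these points, and a tame toroidal closed subscheme $W_1\subset X_1$ which agrees with $W$ away from them.*

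**Proof** It suffices to replace a tower point $x$ of height $k$ by finitely many of height $k-1$, and by none if $k=0$.

1) By the Morse lemma in $B[[z]]$, we may assume $H(z,0)=q(z)+c$, with $q$ non-degenerate and $c\in\varpi B$. Let $\gamma\in\Lambda\cup\{\infty\}$ be the valuation of $c$, normalized by $v(\pi)=1$. If $k=0$, put $t_1=\mu=\infty$. In this case $c\neq0$, because the generic fibre is smooth. Define
$$\mathfrak b=(c,\chi^{\xi_j},\chi^{\eta_j})_j,\qquad
\mathfrak c=\begin{cases}\mathfrak b&\text{if }\gamma<t_1,\\ (\chi^{\xi_j/2},\chi^{\eta_j/2})_j&\text{if }\gamma\ge t_1,\end{cases}\qquad \mathfrak a=(z)+\mathfrak c .$$

Every proper face of $\Pi$ lies in the zero set of a main element. So $\mathfrak a$ and $\mathfrak a^2+\mathfrak b$ are primary to the maximal ideal, and they come from ideals on $X$. Let $X_1$ be the normalized blow-up of $\mathfrak a$, followed by that of $\mathfrak a^2+\mathfrak b$. If $\gamma\geq t_1$, the second blow-up is trivial, because $\mu\le t_1$.

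The ideals $\mathfrak b$ and $\mathfrak c$ are monomial, and the $z_i$ may be approximated in $\mathcal O_{X,x}$ without changing the two centres. We may therefore compute with the same blow-ups $T_1\to T$ of
$$T=\operatorname{Spec}B[P][z]/(\chi^{\delta_0}-\varpi).$$

2) We show that $T_1$ is tame toroidal. The first blow-up has two kinds of charts. Where a monomial $\chi^m\in\mathfrak c$ generates $\mathfrak a$, we get a chart of the subdivision defined by $\mathfrak c$, times the affine space with coordinates $z_i/\chi^m$.

Where $z_i$ generates $\mathfrak a$, we get the affine space with coordinates $z_j/z_i$, times a toric scheme. Its monoid is the saturation of the monoid generated by $P$, $z_i$ and the monomials of $\mathfrak c/z_i$. Its polytope is
$$\{(w,\zeta):\ w\in\Pi,\ 0\le\zeta\le\operatorname{ord}_w\mathfrak c\},$$
where $\zeta$ is the order of $z_i$.

The second blow-up subdivides by $\min(2\zeta,\bar\mu)$, where $\bar\mu=\min(\mu,\gamma)$. So at each vertex, $w$ is a vertex of the subdivision of $\Pi$ by $\bar\mu$, and $\zeta\in\{0,\bar\mu(w)/2,\bar\mu(w)\}$.

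It remains to see that the polytope
$$\{(w,t):\ 0\le t\le\gamma,\quad t\le\xi_j(w),\ t\le\eta_j(w)\text{ for all }j\}$$
has $\Lambda$-integral vertices. On it $t\le t_1$. By (T2), the equalities $t=\xi_j=\eta_j$ are possible only for $j=1$ and $t=t_1$. A vertex satisfies $k+1$ independent equalities. Hence $t\in\{0,\gamma,t_1\}$ there, and for each $j$ one of $\xi_j,\eta_j$ equals $t$. By (T1), this is a triangular system over $\Lambda$ with units on the diagonal, as required.

3) Let $b$ be a local generator of $\mathfrak a^2+\mathfrak b$ on the blow-up. This ideal has the same integral closure as $(z)^2+\mathfrak b$. By (T3), $h/b$ is regular, and we let $W_1$ be its zero scheme.

The fibre over $x$ is a union of strata. On it $h/b$ agrees with $h_0/b$, where
$$h_0=q(z)+c+\sum_j\big(u_j\chi^{\xi_j}+u'_j\chi^{\eta_j}\big),\qquad u_j,u_j'\in B^\times .$$
Indeed, each remaining term is a multiple of some $\chi^\alpha$. Either $\alpha$ is not a main element, and then $\chi^\alpha/b$ vanishes on the fibre by (T3), or the multiplier vanishes at $x$.

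The group $GL_m$ acting on $z$ and the torus of $T$ act on $T_1$. They preserve the strata and the ideal $(b)$. So the following vector fields $\theta$ are tangent to the strata:

* the fields $z_i\,\partial/\partial z_l$;
* the fields $\theta_j$ which multiply $\chi^m$ by the coefficient of $w_j$ in $m$.

At a zero $x_1$ of $h_0/b$, transversality follows if some $\theta(h_0)/b$ is a unit.

If some $z_i^2$ generates $(b)$ at $x_1$, then one of the $z_i\,\partial/\partial z_l$ works, because $q$ is non-degenerate. Otherwise let $S'$ be the set of main elements $\alpha$ such that $\chi^\alpha$ generates $(b)$ at $x_1$. It is non-empty, for otherwise $c$ would generate and $h_0/b$ would be a unit.

The elements of $S'$ all equal $\bar\mu$ at some point of $\Pi$. By (T2), $S'$ contains at most one element of each level $j\geq2$. Let $j$ be the highest level in $S'$. Then $\theta_j$ works, unless $S'=\{\xi_1,\eta_1\}$. This finishes the proof if $k=0$.

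4) Suppose that $S'=\{\xi_1,\eta_1\}$. Then $\gamma\geq t_1$, and $x_1$ lies in the chart with affine coordinates $z'=z/\chi^{\xi_1/2}$. Its polytope is
$$\Pi_1=\{\xi_1=\eta_1=t_1,\quad \xi_j,\eta_j\ge t_1\text{ for }j\ge2\}.$$
Its stratum is $\mathbb G_m\times\mathbb A^m$. The coordinate on the first factor is $y=\chi^{m_0}$, where $m_0$ is primitive and vanishes on $\Pi_1$.

Write $\xi_1-\eta_1=lm_0$. If $\gamma=t_1$, write also $\xi_1-t_1\delta=l'm_0$. By (T1), the integers $l$, $l'$ and $l-l'$ are prime to $p$. On the stratum,
$$h/\chi^{\xi_1}=q(z')+u_1+u_1'y^{-l}+c_1y^{-l'},$$
where $c_1$ is a constant and the last term is absent if $\gamma>t_1$. Where $y\,\partial/\partial y$ annihilates this function, applying it twice gives $l(l-l')u_1'y^{-l}\ne0$. So $W_1$ fails to be transversal only at finitely many non-degenerate quadratic points of the stratum. Their residue fields are separable.

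At such a point take induced coordinates $B_1,z''$, and put
$$S_1=\{(\alpha-\xi_1)|_{\Pi_1}:\ \alpha\in S\text{ of level}\ge2\}.$$
This is a tower of height $k-1$, with coordinates $w_2,\dots,w_k$ and numbers $t_j-t_1$. Conditions (T1) and (T2) are inherited. For (T3), note that $\mu=t_1$ on $\Pi_1$. So every $\alpha\in S$ of level $j$ which is not a main element satisfies $\alpha>t_j$ there.

By (1.3), $\chi^{\xi_1}$ and the $z_i$ lie in $\varpi_1B_1[[z'']]$. For $\alpha$ of level $1$, the monomial $\chi^{\alpha-\xi_1}$ lies in $B_1[[z'']]$. For $\alpha$ of higher level, it is a unit of this ring times the corresponding monomial of $S_1$.

Hence $h/\chi^{\xi_1}$ is a power series over $B_1$ in $z''$ and the monomials of $S_1$. Modulo $\varpi_1$, only $H(z,0)$ and the linear terms $X_\alpha$ of $H$ contribute to it. So the new main elements have unit coefficients, and we have a tower point of height $k-1$. $\square$

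**Remark 3** The construction is local at the singular points. For $p\neq2$, an ordinary quadratic point is a tower point of height $0$ on a hypersurface in a smooth scheme. Thus ordinary quadratic reduction implies tame toroidal reduction.

## 4. Application to monodromy, and the case of residue characteristic 2

We use two known results about a projective log smooth model $X$ whose log structure is trivial on the generic fibre. First, wild inertia acts trivially on $H^i(X_{\bar K},\mathbb Z/\ell^\nu)$ and on $H^i(X_{\bar K},\mathbb Q_\ell)$ for $\ell\neq p$ [Na, Theorem 0.1]. Second, the generic fibre acquires a projective strictly semistable model over a finite extension ([KKMS], [Sa]).

**Corollary 1** *For the pencils of Theorem 2, the $\ell$-adic cohomology of every smooth member is tamely ramified for $\ell\ne p$. The monodromy representations of the pencil are tamely ramified at every discrete valuation of $K(\mathbb P^1)$ which dominates $A$.*

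**Proof** Apply Nakayama's theorem to the models of Theorem 2. For the second assertion, take the generic member. $\square$

Thus, for a suitable choice of pencil, the tameness of the smooth members which [EK, Theorem 1.3] gives for $p>n+1$ holds for all $p\ne2$. Theorem 2 can also be iterated, since its hypothesis and conclusion agree.

**Corollary 2** *Let $p\neq2$, and let $V$ have tame toroidal reduction. Every $x\in V(K)$ lies on a smooth complete intersection curve in $V$, defined over $K$, with tame toroidal reduction.*

**Proof** Let $n\geq2$. For a general pencil of large degree, the member through $x$ is smooth. By density we may take this pencil as in Theorem 2. The model of the member has an ample sheaf extending a power of $\mathcal O(1)$, so we conclude by induction on $n$. $\square$

It remains to discuss the excluded prime.

**Theorem 4** *Let $p=2$.*

1. *Every Lefschetz pencil of degree $d\ge2$ on $\mathbb P^3$ over $\mathbb Q_2$ has a smooth member without log smooth reduction. So Theorem 2 fails for $p=2$.*
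2. *Let $V$ have a projective strictly semistable model, and let $A_1$ dominate $A$ with ramification index divisible by $1,\dots,n+1$. Over the fraction field of $A_1$ there is a Lefschetz pencil on $V$ each of whose smooth members has a projective model which is tame toroidal apart from finitely many ordinary quadratic points.*

**Proof** 1) The pencil has a singular member $V_{t_0}$, and we may assume $t_0\ne\infty$. By the Picard–Lefschetz formula [SGA 7, XV], the local monodromy on $H^2(V_{\bar t},\mathbb Z/3)$ at $t_0$ is the reflection in a class of square $-2$. So it has order $2$.

Let $C\to\mathbb P^1$ be the Galois covering which trivializes this local system. Choose a finite extension $K'/\mathbb Q_2$, with prime element $\pi'$, such that $C$ has a $K'$-point over $t_0$. In a suitable analytic coordinate $y$ at this point, the covering is $t-t_0=\epsilon y^2$ with $\epsilon\in K'^\times$.

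For $t=t_0+\epsilon\pi'^{2j+1}$ with $j$ large, the fibre contains a point with residue field $K'(\sqrt{\pi'})$. So $H^2(V_{\bar t},\mathbb Z/3)$ is wildly ramified. By Nakayama's theorem, $V_t$ has no projective log smooth model.

2) Let $u_i$ be the functions on the cone complex belonging to the components of the special fibre, so that $\delta=\sum u_i$. Subdivide by $a=\max u_i$. On a new cone, let $J$ be the set of $i$ with $u_i\neq0$, and let $I\subset J$ be the set of $i$ with $u_i=a$. Then $a$ and the $u_j$ with $j\in J\setminus I$ form a basis of the lattice, and
$$\delta=|I|\,a+\sum_{j\in J\setminus I}u_j .$$
So the rays have multiplicities $|I|\le n+1$, and all other cones are slopes.

The normalized base change $X'$ of this subdivision to $A_1$ is log smooth with reduced special fibre. It is therefore tame toroidal, and its rays are plateaus.

Carry out (2.1) and (2.2) with $X^\flat=X'$, omitting (c). These arguments do not use $p\ne2$. The model $W$ of a smooth member is transversal over the slopes. Along the remaining strata the ambient scheme is smooth, and by (b) the special fibre of $W$ has only ordinary quadratic singularities there. $\square$

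**Corollary 3** *Let $p$ be arbitrary, and let $V$ have potentially strictly semistable reduction. Over a finite extension of $K$, the variety $V$ has a Lefschetz pencil all of whose smooth members have potentially strictly semistable reduction.*

**Proof** Use Theorem 2 if $p\neq2$, and Theorem 4 if $p=2$. In the second case, the ordinary quadratic points are resolved after a finite extension by [JS, Theorem 5]. In both cases each smooth member acquires a projective log smooth model, and hence a strictly semistable one. $\square$
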